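\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sq}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\res}{{\restriction}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Large ladders from few Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-ladder is a lattice with finite principal ideals in which no element has more than $k$ lower covers. Wehrung obtained a $3$-ladder of cardinality $\aleph_2$ from a form of Martin's Axiom and from a morass. Notaro obtained one from $\square_{\omega_1}$ and by adding $\aleph_2$ Cohen reals, and showed that $\ZFC$ does not suffice. We prove that adding $\aleph_1$ Cohen reals to any model of $\ZFC$ produces such a ladder. Over a model of $\GCH$, adding $\aleph_{n-1}$ Cohen reals produces an $(n+1)$-ladder of cardinality $\aleph_n$, for each $n\geq2$.

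Relative to a Mahlo cardinal, these numbers of Cohen reals are optimal, and we determine exactly which instances of Martin's Axiom for Cohen forcing yield the ladders. In particular, Martin's Axiom for countable posets, however large the continuum, does not yield a $3$-ladder of cardinality $\aleph_2$. Neither does $\square_{\omega_1,2}$.
\end{abstract}

\maketitle

\section{Introduction}

A lattice is a \emph{$k$-ladder} if its principal ideals are finite and each of its elements has at most $k$ lower covers. Ditor \cite{Di} proved that an $(n+1)$-ladder has at most $\aleph_n$ elements and that this bound is attained for $n\leq1$. He asked whether it is attained for $n\geq2$. Wehrung \cite[Theorems 7.9 and 9.1]{We} constructed a $3$-ladder of cardinality $\aleph_2$ under each of two hypotheses: Martin's Axiom for $\aleph_1$ dense sets in posets of precaliber $\aleph_1$, and the existence of a gap-$1$ morass.

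Notaro improved both constructions. He obtained an $(n+1)$-ladder of cardinality $\aleph_n$ from $\square_{\omega_1},\dots,\square_{\omega_{n-1}}$ in \cite{N1}, and by adding $\aleph_n$ Cohen reals in \cite{N2}. In \cite{N3} he proved that after the L\'evy collapse of a Mahlo cardinal to $\aleph_2$ there is no $3$-ladder of cardinality $\aleph_2$, nor any lower finite lattice of breadth three of that cardinality.

The forcing constructions of \cite{We,N2} extend a ladder $\aleph_2$ times, and use a new generic object at each step. They therefore work in models with at least $\aleph_2$ reals. Our main result is that one generic object can serve for all the steps: \emph{adding $\aleph_1$ Cohen reals to any model of $\ZFC$ produces an atomistic $3$-ladder of cardinality $\aleph_2$}. More generally, \emph{$\aleph_{n-1}$ Cohen reals produce an atomistic $(n+1)$-ladder of cardinality $\aleph_n$}, under an arithmetical hypothesis which follows from $\GCH$ and is vacuous for $n=2$ (Theorem~\ref{T:Cohen}). The ladder can thus be larger than both the forcing and the continuum. For example, ccc forcing preserves Chang's Conjecture, so a $3$-ladder of cardinality $\aleph_2$ can coexist with $\GCH$ and Chang's Conjecture. In such a model all the earlier sufficient conditions fail.

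We then show that nothing smaller works. Relative to a Mahlo cardinal, \emph{Martin's Axiom for the poset adding $\aleph_{n-2}$ Cohen reals, with arbitrarily many dense sets, is consistent with the absence of lower finite lattices of finite breadth and cardinality $\aleph_n$} (Theorem~\ref{T:Few}). This gives the exact number of Cohen reals in Theorem~\ref{T:Cohen}, and the exact instances of Martin's Axiom for Cohen forcing that can replace Wehrung's hypothesis (Corollary~\ref{C:Exact}). On the combinatorial side, $\square_{\omega_1}$ cannot be weakened to $\square_{\omega_1,2}$ (Theorem~\ref{T:Square}).

Sections \ref{S:Chains}--\ref{S:Cohen} contain the existence proof. The remaining sections can be read independently of that proof.

\section{Basic concepts}

`Countable' includes finite. A lattice is \emph{lower finite} if its principal ideals are finite, and \emph{atomistic} if its elements are joins of atoms. In a lattice with zero, $\gen X$ denotes the ideal generated by $X$. A finite set $u$ is \emph{independent over} a set $a$ if $\gamma\notin\gen{a\cup(u\setminus\{\gamma\})}$ for all $\gamma\in u$. The lattice has \emph{breadth at most $b$} if no set with $b+1$ elements is independent over $\varnothing$. A $k$-ladder has breadth at most $k$ \cite{Di}.

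We often use the following consequence of K\"onig's Lemma: if $h(\delta)$ is a finite subset of $\delta$ for each ordinal $\delta$, then the closure of a finite set under $h$ is finite.

Stronger forcing conditions are smaller. The poset $\CC_\theta$ adding $\theta$ Cohen reals is the finite support product of $\theta$ copies of $\omega^{<\omega}$. The axiom $\MA(\lambda;\CC_\theta)$ says that any $\lambda$ dense subsets of $\CC_\theta$ are met by a filter. As $\CC_\theta$ has precaliber $\aleph_1$, Wehrung's axiom implies $\MA(\aleph_1;\CC_{\aleph_1})$. The axiom $\MA(\lambda;\CC_{\aleph_0})$ is Martin's Axiom for countable posets.

\section{Ladders from systems of chains}\label{S:Chains}

A \emph{closure system} on a set $X$ is a family of subsets of $X$, called \emph{closed}, that contains $X$ and is stable under intersections and directed unions. The closure $\overline u$ of a finite set $u$ is a \emph{cell}. The system is \emph{small} if all cells are countable. It has \emph{degree at most $m$} if every cell $A$ has a family of at most $m$ proper closed subsets such that each proper closed subset of $A$ is contained in one of them.

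The next lemma is a variant of the $\ZFC$ constructions in \cite[Theorem~5.3]{We} and \cite[Theorem~1]{N1}.

\begin{lemma}\label{L:Degree}
Every small closure system $\cC$ on a set $X$ with $|X|\leq\aleph_m$ contains a small closure system on $X$ of degree at most $m$.
\end{lemma}

\begin{proof}
For $m=0$ take $\{X\}$. For $m>0$, write $X=X_{\omega_m}$ as the union of a continuous increasing sequence $(X_\alpha\mid\alpha<\omega_m)$ of members of $\cC$ of cardinality less than $\aleph_m$, with $X_0$ countable. We define small closure systems $\cC_\alpha\subseteq\cC$ on $X_\alpha$ such that
\[
 \cC_\alpha=\{Z\cap X_\alpha\mid Z\in\cC_\beta\}\subseteq\cC_\beta
 \quad\text{for }\alpha<\beta\leq\omega_m.
\]
Put $\cC_0=\{X_0\}$. For $\beta$ limit, $\cC_\beta$ consists of all $Z\subseteq X_\beta$ with $Z\cap X_\alpha\in\cC_\alpha$ for every $\alpha<\beta$. Given $\cC_\alpha$, the sets $Z\in\cC$ with $Z\subseteq X_{\alpha+1}$ and $Z\cap X_\alpha\in\cC_\alpha$ form a small closure system on $X_{\alpha+1}$. By induction on $m$ it contains a small closure system $\cD_\alpha$ of degree at most $m-1$. Then $\cC_{\alpha+1}=\cC_\alpha\cup\cD_\alpha$ is as required.

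Let $A\neq X_0$ be a cell of $\cC_{\omega_m}$. For some $\alpha$ it is contained in $X_{\alpha+1}$ but not in $X_\alpha$, and then it is a cell of $\cD_\alpha$. A closed subset of $A$ either belongs to $\cD_\alpha$ or is contained in $A\cap X_\alpha$. Hence $\cC_{\omega_m}$ has degree at most $m$.
\end{proof}

Until the end of Section~\ref{S:Cohen}, fix $n\geq2$ and put $\mu=\omega_{n-1}$. Apply the proof above to the powerset of $\omega_n$, with $X_\alpha=\alpha$. We obtain a small closure system on $\omega_n$, of degree at most $n$, in which all ordinals are closed. Thus $\max\overline u=\max u$ for every nonempty finite $u$. From now on cells are nonempty, and we put $A^-=A\setminus\{\max A\}$. At most $\mu$ cells have a given maximum. A finite set $x$ \emph{spans} the cells $\overline u$, for $\varnothing\neq u\subseteq x$.

A \emph{system of chains} $c$ assigns to each cell $A$ a chain $c_A$ of finite subsets of $A^-$, with $\varnothing\in c_A$. We put
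\[
 K(c)=\{x\in[\omega_n]^{<\omega}\mid x\cap A^-\in c_A\text{ for every cell $A$ spanned by }x\}.
\]
Similar families are used to bound VC-dimension in \cite{BBKS,BKP}.

\begin{lemma}\label{L:Ladder}
If $K(c)$ is cofinal in $[\omega_n]^{<\omega}$, then it is, under inclusion, an atomistic $(n+1)$-ladder of cardinality $\aleph_n$.
\end{lemma}

\begin{proof}
As each $c_A$ is a chain, $K(c)$ is stable under intersections. Being cofinal, it is a lower finite lattice. It contains $\varnothing$ and all singletons, so it is atomistic and has cardinality $\aleph_n$. Observe that $x\cap Z\in K(c)$ whenever $x\in K(c)$ and $Z$ is closed.

Let $x'$ be a lower cover of $x$, and put $A=\overline x$. If $\overline{x'}=A$, then $\max A\in x'$ and $x'\cap A^-\in c_A$, so there is at most one such $x'$. Otherwise $x'$ is contained in one of the at most $n$ proper closed subsets $Z$ of $A$ given by the bound on the degree. Since $x\nsubseteq Z$, we get $x'=x\cap Z$.
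\end{proof}

\section{Making traces comparable}\label{S:Traces}

There are $\mu^+$ cells, and we shall have only $\mu$ Cohen reals with which to choose their chains. If two cells use copies of the same chain, then a member of $K(c)$ that spans both must have comparable traces on them. In this section we find, in $\ZFC$, cofinally many finite sets with that property.

Fix injections $e_\delta\colon\delta\to\mu$, for $\delta<\mu^+$. For $i<\mu$, let $g_i$ be the partial function $\delta\mapsto e_\delta^{-1}(i)$. For $\nu\leq\mu$, let $\mathfrak A_\nu(\delta)$ be the closure of $\{\delta\}$ under the $g_i$ with $i<\nu$, equipped with these partial functions and the ordering of the ordinals. Write $\delta\equiv_\nu\delta'$ if $\mathfrak A_\nu(\delta)\cong\mathfrak A_\nu(\delta')$.

These equivalence relations get finer as $\nu$ grows. The relation $\equiv_0$ has one class, and $\equiv_\mu$ is equality. For $\nu$ limit, $\equiv_\nu$ is the intersection of the earlier relations, since a term involves only finitely many $g_i$. Hence for $\delta\neq\delta'$ there is a largest $\nu$ with $\delta\equiv_\nu\delta'$, which we denote by $\Delta(\delta,\delta')$. Also:
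\begin{itemize}
\item[(E1)] If $i<\nu$, $\delta\equiv_\nu\delta'$, and $g_i(\delta)$ is defined, then $g_i(\delta')$ is defined and $g_i(\delta)\equiv_\nu g_i(\delta')$.
\end{itemize}

Put $R_\nu(\delta)=\{\gamma<\delta\mid e_\delta(\gamma)<\nu\}$ and
\[
 E_\delta=\{\nu<\mu\mid R_\nu(\gamma)=R_\nu(\delta)\cap\gamma\text{ for all }\gamma\in R_\nu(\delta)\}.
\]
Closing off in $\omega$ steps shows that $E_\delta$ is unbounded in $\mu$. Whether $\nu\in E_\delta$ depends only on the $\equiv_\nu$-class of $\delta$. Moreover:
\begin{itemize}
\item[(E2)] If $\nu\in E_\delta$, then distinct elements of $R_\nu(\delta)$ are not $\equiv_\nu$-equivalent.
\end{itemize}
Indeed, for $\gamma\in R_\nu(\delta)$ the universe of $\mathfrak A_\nu(\gamma)$ is $R_\nu(\delta)\cap(\gamma+1)$, and these sets have distinct order types.

The \emph{trace} of a finite set $x$ at $\delta$ is $x_\delta=e_\delta[x\cap\delta]$.

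\begin{lemma}\label{L:Traces}
Every finite $y\subseteq\mu^+$ is contained in a finite $x\subseteq\mu^+$ such that the following hold for all $\delta\in x$ and $\nu\in E_\delta$.
\begin{itemize}
\item[(i)] The sets $x_{\delta'}\cap\nu$, for $\delta'\in x$ with $\delta'\equiv_\nu\delta$, form a chain.
\item[(ii)] If one of these $\delta'$ belongs to $y$, then the least member of the chain is attained at an element of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a list of distinct ordinals, starting with the elements of $y$. For distinct listed $\delta,\delta'$, with $\Delta=\Delta(\delta,\delta')$, write $\delta\prec\delta'$ if the $\equiv_{\Delta+1}$-class of $\delta$ makes its first appearance in the list before that of $\delta'$. Exactly one of $\delta\prec\delta'$ and $\delta'\prec\delta$ holds, and lengthening the list does not change which. We repeat the following step for as long as possible:
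\begin{quote}
Find $\delta\prec\delta'$ and $i<\nu\in E_\delta$ such that $\delta\equiv_\nu\delta'$, $g_i(\delta)$ is listed, and $g_i(\delta')$ is not. Append $g_i(\delta')$.
\end{quote}
If the process stops, then the set $x$ of listed ordinals satisfies (i). It satisfies (ii) because the first listed member of an $\equiv_\nu$-class is $\prec$-below all the other listed members.

Suppose that it produces an infinite list. Let $\lambda\leq\mu$ be least such that the list meets infinitely many $\equiv_\lambda$-classes. Consider such a class that does not meet $y$. Its first listed member is some $g_i(\delta')$, appended because of $\delta,\delta',\nu,i$. With $\Delta=\Delta(\delta,\delta')$, we have $g_i(\delta')\equiv_\Delta g_i(\delta)$ by (E1), and $g_i(\delta)$ was listed earlier. Therefore
\[
 i<\nu\leq\Delta<\lambda.
\]
Call the $\equiv_\lambda$-class of $\delta'$ the \emph{parent} of our class. Parents appear before their children, so we obtain an infinite forest with finitely many roots. By (E1), an infinite branch would give an infinite decreasing sequence of ordinals $\gamma>g_{i_0}(\gamma)>g_{i_1}g_{i_0}(\gamma)>\cdots$. Hence some class has infinitely many children. Let $\varepsilon$ be its first listed member.

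Consider one of these children, with its data $\delta,\delta',\nu,i,\Delta$. Since $\delta\prec\delta'$ and $\delta'\equiv_{\Delta+1}\varepsilon$, some $\varepsilon'\equiv_{\Delta+1}\delta$ is listed before $\varepsilon$, and $\Delta=\Delta(\varepsilon',\varepsilon)$. So only finitely many values of $\Delta$ occur, and infinitely many children share one value $\Delta<\lambda$.

Each of these children is the $\equiv_\lambda$-class of $g_i(\varepsilon)$, where $i<\nu\leq\Delta$ and $\nu\in E_\varepsilon$. Given two of them, (E2), applied to the larger of the two values of $\nu$, shows that they lie in different $\equiv_\Delta$-classes. This contradicts the minimality of $\lambda$.
\end{proof}

\section{Getting a large ladder from Cohen reals}\label{S:Cohen}

For each countable set $Y$ of ordinals below $\omega_n$, fix a surjection $w_Y\colon\omega\to[Y]^{<\omega}$ with $w_Y(0)=\varnothing$. A finite or infinite sequence $z$ of natural numbers \emph{codes on $Y$} the chain of all sets $w_Y(z_0)\cup\dots\cup w_Y(z_{k-1})$, including the empty union. If $z$ is finite, then by extending it we can add any finite chain of finite subsets of $Y$ that contain the sets already coded.

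We first record what Martin's Axiom gives. This statement also follows from the forcing result of \cite[Section~3]{N2} together with the induction in \cite[Theorem~7.9]{We}.

\begin{proposition}\label{P:MA}
The axiom $\MA(\aleph_{n-1};\CC_{\aleph_{n-1}})$ implies that there is an atomistic $(n+1)$-ladder of cardinality $\aleph_n$.
\end{proposition}

\begin{proof}
We choose $c_A$ by recursion on $\delta=\max A$. Suppose that every finite subset of $\delta$ is contained in a member of $K(c)$ that is a subset of $\delta$. Assign distinct coordinates of $\CC_\mu$ to the cells with maximum $\delta$, to code their chains. Given a condition $p$ and a finite $y\subseteq\delta$, take $x\in K(c)$ with $y\subseteq x\subseteq\delta$ that contains all sets coded by $p$. Some extension of $p$ puts $x\cup\{\delta\}$ into $K(c)$. A filter meeting the $\mu$ resulting dense sets continues the recursion. Now apply Lemma~\ref{L:Ladder}.
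\end{proof}

The idea of copying one generic object along ground model injections is familiar from Todorcevic's proof \cite{To} that a Cohen real adds a Suslin tree. Lemma~\ref{L:Traces} is what makes the copies compatible here.

\begin{theorem}\label{T:Cohen}
Let $n\geq2$, and suppose that $2^{\aleph_{n-2}}=\aleph_{n-1}$ or $2^{\aleph_0}\geq\aleph_n$. Then $\CC_{\aleph_{n-1}}$ forces that there is an atomistic $(n+1)$-ladder of cardinality $\aleph_n$. In particular, $\ZFC$ proves that $\CC_{\aleph_1}$ adds an atomistic $3$-ladder of cardinality $\aleph_2$.
\end{theorem}

\begin{proof}
We keep the cells of the ground model and define a system of chains $c$ from the Cohen reals. Cardinals are preserved, and the proof of Lemma~\ref{L:Ladder} applies in the extension. So, given $p\in\CC_\mu$ and a finite $y\subseteq\omega_n$, it suffices to find a finite $x\supseteq y$ and an extension of $p$ that forces $x\in K(c)$.

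\smallskip
\emph{Case 1: $2^{\aleph_{n-2}}=\mu$.} Let $A$ be a cell with maximum $\delta$. Its \emph{colour} is the triple $(Y,\nu,t)$, where $Y=e_\delta[A^-]$, $\nu$ is the least element of $E_\delta$ with $Y\subseteq\nu$, and $t$ is the $\equiv_\nu$-class of $\delta$. As $\mu^{<\mu}=\mu$, there are at most $\mu$ colours. Assign distinct Cohen reals to them. Let $c_A$ be the preimage under $e_\delta$ of the chain coded on $Y$ by the real assigned to the colour of $A$.

Let $J\subseteq\mu$ be the union of all sets coded by $p$, a finite set. Enlarge $y$ so that it meets $t$ for every colour $(Y,\nu,t)$ in the support of $p$, and then close it under the $g_i$ with $i\in J$. It remains finite. Let $x$ be given by Lemma~\ref{L:Traces}.

Fix a colour $(Y,\nu,t)$. For a cell $A$ of this colour spanned by $x$, with maximum $\delta$, we have $\delta\in x\cap t$ and $e_\delta[x\cap A^-]=x_\delta\cap Y$. By (i), these sets form a chain. If the colour is in the support of $p$, then by (ii) each of them contains $x_\varepsilon\cap Y$ for some $\varepsilon\in y\cap t$. By (E1), $g_i(\varepsilon)$ is defined for all $i\in Y$, so $J\cap Y\subseteq x_\varepsilon$. We can therefore extend $p$ at the coordinate of this colour so as to code the whole chain. Doing so for the finitely many colours of cells spanned by $x$ forces $x\in K(c)$.

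\smallskip
\emph{Case 2: $2^{\aleph_0}\geq\aleph_n$.} Fix infinite sets $a_\delta\subseteq\omega$, for $\delta<\omega_n$, with finite pairwise intersections. Choose $\xi(A)<\mu$ for each cell $A$, so that $\xi$ is one-to-one on the cells with any given maximum. For $\max A=\delta$, let $c_A$ be coded on $A^-$ by the subsequence of the $\xi(A)$-th Cohen real with indices in $a_\delta$.

Let $h(\delta)$ be the union of all sets that $p$ codes for cells with maximum $\delta$. This is a finite subset of $\delta$, so the closure $x$ of $y$ under $h$ is finite. Choose $l<\omega$ above the lengths of the sequences in $p$, such that the sets $a_\delta\setminus l$, for $\delta\in x$, are pairwise disjoint. For each cell $A$ spanned by $x$, with maximum $\delta$, write a code for $x\cap A^-$ at position $\min(a_\delta\setminus l)$ of the $\xi(A)$-th sequence. No position is used twice. Fill the gaps with zeros. The resulting condition forces $x\in K(c)$.
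\end{proof}

\section{Generating sets in lattices of finite breadth}\label{S:Breadth}

This section contains the lattice theory used in both of our nonexistence results. Let $U$ be a generic extension of $V$, and let $\kappa$ be inaccessible in $V$ and regular in $U$. Let $I\subseteq\kappa$ be a set of inaccessible cardinals of $V$, and let $(W_\delta\mid\delta\in I)$ be an increasing family of intermediate extensions. We work in $U$ and assume:
\begin{itemize}
\item[(R)] For each $B\subseteq\kappa$, the set $\{\delta\in I\mid B\cap\delta\in W_\delta\}$ is stationary.
\end{itemize}
Let $L$ be a lower finite lattice of breadth at most $b$, with universe $\kappa$. The word `unbounded' refers to the ordering of the ordinals. Put
\[
 L\res\delta=\{(y,\gamma)\in[\delta]^{<\omega}\times\delta\mid\gamma\in\gen y\}.
\]
A finite set $a$ \emph{realizes} $X\subseteq[\kappa]^{<\omega}\times\kappa$ if $\gamma\in\gen{a\cup y}$ for all $(y,\gamma)\in X$. For $Y,Z\subseteq\kappa$, write $Y\trianglelefteq Z$ if $Y\subseteq\gen{a\cup Z}$ for some finite $a$.

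\begin{lemma}\label{L:Height}
The preordering $\trianglelefteq$ has no strictly increasing sequence $Y_0,\dots,Y_{b+1}$.
\end{lemma}

\begin{proof}
Otherwise choose, for $i=b+1,\dots,1$ in turn, $\gamma_i\in Y_i$ outside the ideal generated by $Y_0\cup\dots\cup Y_{i-1}\cup\{\gamma_j\mid j>i\}$. These $b+1$ elements are independent.
\end{proof}

The next lemma is an analogue of B\'ar\'any's colourful Carath\'eodory theorem.

\begin{lemma}\label{L:Colourful}
Let $z_0,\dots,z_b$ be nonempty finite subsets of $L$. There are $\gamma_i\in z_i$ such that $\gen{\{\gamma_0,\dots,\gamma_b\}}$ contains one of the sets $z_i$.
\end{lemma}

\begin{proof}
Choose the $\gamma_i$ with maximal join. Some $\gamma_i$ is below the join of the others. Replacing it by another element of $z_i$ cannot decrease the join, and so leaves it unchanged.
\end{proof}

\begin{proposition}\label{P:Config}
There are $\eta\in I$, a set $T\subseteq\eta$ in $W_\eta$, a finite $a\subseteq\kappa$, disjoint nonempty finite sets $D_0,D_1\subseteq I\setminus(\eta+1)$, and unbounded sets $S_\delta\subseteq\delta$ for $\delta\in D=D_0\cup D_1$, such that the following hold.
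\begin{itemize}
\item[(C1)] For $\delta\in D$, both $L\res\delta$ and $S_\delta$ belong to $W_\delta$, and $S_\delta\subseteq\gen{a\cup T}$.
\item[(C2)] For $\delta\in D$, if $X\subseteq[\delta]^{<\omega}\times\delta$ is a countable set of $V$ that is realized by a finite subset of $\kappa$, then it is realized by a finite subset of $\delta$.
\item[(C3)] Let $e<2$, let $y\subseteq T$ be finite, and let $Y_\delta\in W_\delta$ be an unbounded subset of $S_\delta$ for each $\delta\in D_e$. Then there are $\gamma_\delta\in Y_\delta$ with $y\subseteq\gen{a\cup\{\gamma_\delta\mid\delta\in D_e\}}$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $\alpha<\kappa$, $V$ has fewer than $\kappa$ subsets of $[\alpha]^{<\omega}\times\alpha$. So the property in (C2) holds for all $\delta\in I$ in some club. By (R), the set $\Gamma$ of those $\delta\in I$ that have this property and satisfy $L\res\delta\in W_\delta$ is unbounded.

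For $\delta\in\Gamma$, choose an unbounded $S_\delta\subseteq\delta$ in $W_\delta$ and a finite $a_\delta$ so as to minimize the largest size of a subset of $S_\delta$ independent over $a_\delta$. Then
\begin{equation}\label{Eq:Gen}
 S_\delta\subseteq\gen{a_\delta\cup Y}\quad\text{for every unbounded $Y\subseteq S_\delta$ in }W_\delta.
\end{equation}
Indeed (compare \cite[Lemma~5.1]{Di}), suppose that $\gamma\in S_\delta\setminus\gen{a_\delta\cup Y}$. If $u\subseteq Y$ is independent over $a_\delta\cup\{\gamma\}$, then $u\cup\{\gamma\}$ is independent over $a_\delta$. So the pair $(Y,a_\delta\cup\{\gamma\})$ contradicts minimality.

Put $S_B=\bigcup_{\delta\in B}S_\delta$. By Lemma~\ref{L:Height}, each tail of $\Gamma$ has a nonempty finite subset $B$ such that $S_\delta\trianglelefteq S_B$ for all $\delta$ in that tail. Hence there are nonempty finite sets $B_0<B_1<\cdots$ in $\Gamma$ with $S_{B_{i+1}}\trianglelefteq S_{B_i}$ for all $i$. By Lemma~\ref{L:Height} again, after discarding finitely many terms, all the $S_{B_i}$ are equivalent. Put
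\[
 \eta=\max B_0,\quad T=S_{B_0},\quad D_0=B_1\cup\dots\cup B_{b+1},\quad D_1=B_{b+2}\cup\dots\cup B_{2b+2}.
\]
Let $a$ contain the $a_\delta$ for $\delta\in D$ and witness the equivalences among $S_{B_0},\dots,S_{B_{2b+2}}$. Then (C1) and (C2) hold. In the situation of (C3), \eqref{Eq:Gen} gives, for each of the $b+1$ blocks $B_i$ of $D_e$, a nonempty finite $z_i\subseteq\bigcup_{\delta\in B_i}Y_\delta$ with $y\subseteq\gen{a\cup z_i}$. Lemma~\ref{L:Colourful} selects $\gamma_\delta$ for one $\delta$ in each block. Choose the others arbitrarily.
\end{proof}

We shall contradict lower finiteness by letting $D_0$ and $D_1$ take turns. By (C3), elements chosen on one side generate a finite subset of $T$. By (C1), this subset can be forced to generate new elements on the other side. By (C2), finitely many parameters then account for infinitely many turns.

For a regular uncountable $\mu<\kappa$ and $Z\subseteq\kappa$, let $\LL_Z$ be the L\'evy collapse of the ordinals in $Z$ to $\mu$. Its conditions are the partial functions $l$ on $Z\times\mu$, of size less than $\mu$, with $l(\alpha,\xi)<\alpha$. From now on $\kappa$ is Mahlo, and $I$ is the set of inaccessible cardinals strictly between $\mu$ and $\kappa$.

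\section{Fewer Cohen reals do not suffice}\label{S:Few}

Let $\theta<\kappa$ be an infinite cardinal and put $\mu=\theta^+$. We use the pseudo-product of Fuchino, Shelah, and Soukup \cite{FSS}, with supports of size $\theta$. A condition in $\FF_Z$ is a function $k$ from a subset of $Z$ of size at most $\theta$ into $\CC_\theta$. We put $k'\leq k$ if $k'(\alpha)$ is defined and extends $k(\alpha)$ for all $\alpha$ in the domain of $k$, with equality for all but finitely many $\alpha$.

Consider a finite product of posets $\LL_Z$ and $\FF_Z$. The \emph{Cohen part} of a condition consists of its $\FF$-coordinates. An extension $q\leq p$ is \emph{direct}, written $q\leq^*p$, if the Cohen part of $q$ agrees with that of $p$ on the domain of the latter. It is a \emph{variant} of $p$ if it has the same collapse part and its Cohen part has the same domain. We write $q[v]$ for the result of overwriting the Cohen part of $q$ by that of $v$. The following facts are immediate.
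\begin{itemize}
\item[(F1)] The union of a $\leq^*$-decreasing sequence of length less than $\mu$ is a $\leq^*$-lower bound.
\item[(F2)] The variants of a condition form a ccc poset of size at most $\theta$.
\item[(F3)] If $q\leq p$, then $q\leq^*u$ for a unique variant $u$ of $p$. If $v$ is a variant of $u$, then $q[v]\leq q$ and $q[v]\leq^*v$.
\end{itemize}

\begin{lemma}\label{L:Variants}
If $O$ is dense below $p$ and closed under direct extensions, then there is $\bar p\leq^*p$ such that every variant of $\bar p$ has a variant in $O$.
\end{lemma}

\begin{proof}
Given $q\leq^*p$, list its variants as $(u_\xi\mid\xi<\theta)$. Define a continuous $\leq^*$-decreasing sequence, starting with $q_0=q$, by choosing $w_\xi\in O$ below $q_\xi[u_\xi]$ and putting $q_{\xi+1}=w_\xi[q_\xi]$. Then $w_\xi$ is a variant of $q_{\xi+1}$. Put $q^+=q_\theta$, and let $\bar p$ be the union of $p,p^+,p^{++},\dots$. Each variant of $\bar p$ is $\bar p[u_\xi]$ for some $\xi$ in one of these $\omega$ rounds. Its variant $\bar p[w_\xi]$ directly extends $w_\xi$.
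\end{proof}

\begin{theorem}\label{T:Few}
Let $\lambda\geq\kappa$ be a cardinal. The poset $\LL_\kappa\times\FF_{\lambda^+}$ preserves the cardinals up to $\theta^+$ and from $\kappa$ on. It forces $\kappa=\theta^{++}$ and $\MA(\lambda;\CC_\theta)$, and it forces that no lower finite lattice of cardinality $\theta^{++}$ has finite breadth.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:Variants} to the set of conditions deciding a given name for an ordinal. By (F2) and (F3), a maximal antichain of deciding variants of $\bar p$ is countable and predense below $\bar p$. By (F1), we can do this for $\theta$ names in succession. Hence cardinals up to $\mu$ are preserved. The $\Delta$-system lemma gives the $\kappa$-cc, so $\kappa$ becomes $\mu^+$. Any $\lambda$ dense subsets of $\CC_\theta$ belong to the extension by $\LL_\kappa\times\FF_Z$ for some $Z$ of size $\lambda$. A coordinate outside $Z$ supplies a filter meeting them.

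Similarly, a lattice with universe $\kappa$ belongs to such an extension with $|Z|=\kappa$. So it suffices to prove the last assertion for $\PP=\PP_\kappa$, where $\PP_Z=\LL_Z\times\FF_Z$. Let $W_\delta$ be the extension by $\PP_\delta$. Then (R) follows from the $\kappa$-cc.

Suppose that $p_*\in\PP$ forces that $\dot L$ is a counterexample, and that $\eta,a,D_0,D_1,\dot T$ and the $\dot S_\delta$ are as in Proposition~\ref{P:Config}. We may assume that $\dot T$ is a $\PP_\eta$-name, that $\dot S_\delta$ is a $\PP_\delta$-name, and that $p_*$ forces $\dot L\res\delta$ to equal a fixed $\PP_\delta$-name, for each $\delta\in D$.

\smallskip
\emph{States.} We reflect ordinals into elementary submodels, in the manner of \cite{BHT}. Fix a large regular $\chi$ and a well-ordering of $H_\chi$. By downward recursion on $\delta\in D$, choose elementary submodels $M_\delta$ of this structure, containing all the objects above and closed under $\theta$-sequences, such that:
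\begin{itemize}
\item $\eta_\delta=M_\delta\cap\delta$ is an ordinal below $\delta$, greater than $\eta$ and than all elements of $D\cap\delta$;
\item $\eta_\varepsilon\in M_\delta$ for all $\varepsilon>\delta$ in $D$.
\end{itemize}
This is possible because $\delta$ is inaccessible. Put $N=\bigcap_{\delta\in D}M_\delta$ and $N_\delta=H_\chi\cap\bigcap_{\varepsilon\in D\cap\delta}M_\varepsilon$. These models are elementary and closed under $\theta$-sequences, and $\eta\subseteq N$. Since $\PP_\delta\cap M_\delta=\PP_{\eta_\delta}$ for every $\delta\in D$, we have
\begin{equation}\label{Eq:Root}
 p\in\PP\cap N\Rightarrow p\res\delta\in\PP_{\eta_\delta},\qquad
 w\in\PP\cap N_\delta\Rightarrow w\res\eta_\delta\in N.
\end{equation}

A \emph{state} is a tuple $\sigma=(p,(r_\delta,q_\delta)_{\delta\in D})$ with
\[
 p\in\PP\cap N,\qquad r_\delta\in\PP_{[\eta_\delta,\delta)}\cap N_\delta,\qquad q_\delta\in\PP_{[\delta,\kappa)}\cap N,
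\]
such that $p\leq p_*$ and $q_\delta\leq p_*\res[\delta,\kappa)$. States are ordered coordinatewise. By the closure of the models, (F1)--(F3) and Lemma~\ref{L:Variants} hold for the poset of states.

Treating the $\delta\in D$ in turn, and using the elementarity of $N_\delta$ and \eqref{Eq:Root}, we find a state and ordinals $\gamma_\delta^*\in[\eta_\delta,\delta)\cap N_\delta$ such that $p\res\delta\cup r_\delta$ forces $\gamma^*_\delta\in\dot S_\delta$ for all $\delta$. We consider only states below this one.

A \emph{test} for $\sigma$ at $\delta$ is a set $C\subseteq\delta\times\PP_\delta$ such that $C\in N$ and $(\gamma^*_\delta,r_\delta)\in C$. Regard $C$ as a $\PP_\delta$-name for a subset of $\delta$. Then
\begin{equation}\label{Eq:Test}
 p\Vdash\text{``$C\cap\dot S_\delta$ is unbounded in $\delta$''}.
\end{equation}
Otherwise, by elementarity of $M_\delta$, some extension of $p\res\delta$ in $\PP_{\eta_\delta}$ would force a bound below $\eta_\delta$. But its union with $r_\delta$ forces $\gamma^*_\delta\in C\cap\dot S_\delta$.

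For $e<2$, an \emph{$e$-move} from $\sigma$ consists of
\begin{itemize}
\item a condition $p'\leq p$ in $N$ and a finite $y\subseteq\eta$;
\item for $\delta\in D_e$, a pair $(\gamma_\delta,s_\delta)\in(\delta\times\PP_\delta)\cap N$ with $p'\leq s_\delta$;
\item for $\delta\in D_{1-e}$, extensions $r'_\delta\leq r_\delta$ in $\PP_{[\eta_\delta,\delta)}\cap N_\delta$ and $q'_\delta\leq q_\delta$ in $\PP_{[\delta,\kappa)}$,
\end{itemize}
such that
\begin{align}
 p'&\Vdash y\subseteq\gen{a\cup\{\gamma_\delta\mid\delta\in D_e\}},\label{Eq:M1}\\
 p'\res\delta\cup r'_\delta\cup q'_\delta&\Vdash\gamma^*_\delta\in\gen{a\cup y}\quad\text{for }\delta\in D_{1-e}.\label{Eq:M2}
\end{align}
The move \emph{passes} tests $(C_\delta\mid\delta\in D_e)$ if $(\gamma_\delta,s_\delta)\in C_\delta$ for each $\delta\in D_e$. It is \emph{direct} if $p'\leq^*p$ and $q'_\delta\leq^*q_\delta$ for each $\delta\in D_{1-e}$. Finally, $\sigma$ is \emph{$e$-ready} if every family of tests for $\sigma$, indexed by $D_e$, is passed by a direct $e$-move.

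\begin{claim}\label{Cl:Move}
Every family of tests for a state, indexed by $D_e$, is passed by some $e$-move.
\end{claim}

\begin{proof}[Proof of Claim]
Treat the $\delta\in D_{1-e}$ in turn. By (C1), there are $w\leq p\res\delta\cup r_\delta\cup q_\delta$ in $N_\delta$ and a finite $y_\delta\subseteq\eta$ such that $w$ forces $y_\delta\subseteq\dot T$ and $\gamma^*_\delta\in\gen{a\cup y_\delta}$. Cut $w$ at $\eta_\delta$ and $\delta$. Let the two upper pieces be $r'_\delta$ and $q'_\delta$, and replace $p\res\delta$ by the lowest piece. By \eqref{Eq:Root}, $p$ stays in $N$. At the end, $p$ forces that the union $y$ of the $y_\delta$ is contained in $\dot T$. Now \eqref{Eq:Test} and (C3) give $p'$ and the pairs $(\gamma_\delta,s_\delta)$. By elementarity they can be found in $N$.
\end{proof}

\begin{claim}\label{Cl:Ready}
Every state has an extension all of whose extensions are $e$-ready.
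\end{claim}

\begin{proof}[Proof of Claim]
Let $O$ be the set of states that are not $e$-ready. Tests witnessing $\sigma\in O$ still do so after we close them downwards in the second coordinate. They then witness that every direct extension of $\sigma$ is in $O$. So if the claim fails, Lemma~\ref{L:Variants} gives a state $\sigma=(p,(r_\delta,q_\delta)_\delta)$ every variant of which has a variant in $O$. For each variant $v\in O$ of $\sigma$, fix witnessing tests $C^v_\delta$. We denote the coordinates of any variant $v$ by $p^v,r^v_\delta,q^v_\delta$.

Let $\delta\in D_e$. Choose $\beta_\delta\in N\cap\delta$ above $D\cap\delta$ and above the support of $p\res\delta$. Let $C_\delta$ consist of the pairs $(\gamma,s)\in\delta\times\PP_{[\beta_\delta,\delta)}$ for which there is an order isomorphism $\pi$ from the variants of $r_\delta$ onto the variants of $s$ such that
\[
 (\gamma^*_\delta,r)\in C^v_\delta\ \Longrightarrow\ (\gamma,\pi(r))\in C^v_\delta
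\]
for all variants $r$ of $r_\delta$ and all variants $v\in O$ of $\sigma$. Label each $r$ by the set of those $C^v_\delta$ that contain $(\gamma^*_\delta,r)$. The definition of $C_\delta$ uses $r_\delta$ and $\gamma^*_\delta$ only through the isomorphism type of this labelled poset. There are at most $\theta$ variants and at most $\theta$ tests $C^v_\delta$, so a copy of the labelled poset belongs to $N$. Hence $C_\delta\in N$, and $C_\delta$ is a test for $\sigma$.

By Claim~\ref{Cl:Move}, some move passes these tests. Let $\pi_\delta$ witness $(\gamma_\delta,s_\delta)\in C_\delta$. By (F3), there is a variant $u$ of $\sigma$ such that $p'\leq^*p^u$ and
\[
 p'\leq^*\pi_\delta(r^u_\delta)\ \ (\delta\in D_e),\qquad
 r'_\delta\leq^*r^u_\delta,\ \ q'_\delta\leq^*q^u_\delta\ \ (\delta\in D_{1-e}).
\]
Take a variant $v\in O$ of $u$. For $\delta\in D_e$, replace $s_\delta$ by $\pi_\delta(r^v_\delta)$. These conditions and $p^v$ have pairwise disjoint supports, and we overwrite $p'$ by all of them. For $\delta\in D_{1-e}$, overwrite $r'_\delta$ and $q'_\delta$ by $r^v_\delta$ and $q^v_\delta$. Each condition is replaced by one of its variants, so it stays in its model, and \eqref{Eq:M1} and \eqref{Eq:M2} persist. We have obtained a direct move from $v$ that passes the tests $C^v_\delta$, a contradiction.
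\end{proof}

\emph{Taking turns.} By Claim~\ref{Cl:Ready}, there is a state $\sigma^0$ all of whose extensions are both $0$-ready and $1$-ready. We construct decreasing states $\sigma^t=(p^t,(r^t_\delta,q^t_\delta)_\delta)$, for $t<\omega$, in which the $p^t$ and the $q^t_\delta$ are $\leq^*$-decreasing. At step $t$, with $e=t\bmod2$, we make a direct $e$-move from $\sigma^t$, and denote its finite set and its ordinals by $y^t$ and $\gamma^t_\delta$.

For $t=0$ we use any tests. For $t>0$ and $\delta\in D_e$, let $C_\delta$ consist of the pairs $(\gamma,s)\in\delta\times\PP_\delta$ such that $\gamma$ differs from all ordinals $\gamma^{t'}_\varepsilon$ with $t'<t$, the supports of $s$ and $p^t$ are disjoint, and
\begin{equation}\label{Eq:Turn}
 p^t\res\delta\cup s\cup q\Vdash\gamma\in\gen{a\cup y^{t-1}}
\end{equation}
for some $q\leq^*q^t_\delta$ in $\PP_{[\delta,\kappa)}$. Make a direct move that passes these sets. Put $p^{t+1}=p'$, and $r^{t+1}_\delta=r'_\delta$ for $\delta\in D_{1-e}$. If $t>0$ and $\delta\in D_e$, let $q^{t+1}_\delta\in N$ witness \eqref{Eq:Turn} for the pair chosen in the move. Leave the other coordinates unchanged. Then \eqref{Eq:M2}, together with $\gamma^*_\delta\notin N$, shows that the sets $C_\delta$ of the next step are tests.

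Let $p^\omega$ and $q^\omega_\delta$ be the unions of the $p^t$ and of the $q^t_\delta$. For $\delta\in D_e$, put
\[
 X_\delta=\{(y^{t-1},\gamma^t_\delta)\mid t>0,\ t\equiv e\ (\mathrm{mod}\ 2)\}.
\]
This is a countable set of $V$. The condition $p^\omega\res\delta\cup q^\omega_\delta$ extends $p_*$ and forces that $a$ realizes $X_\delta$. By (C2), it forces that some finite $b_\delta\subseteq\delta$ realizes $X_\delta$. That is a statement about the $\PP_\delta$-name for $\dot L\res\delta$. So it is forced by $p^\omega\res\delta$, and hence by $p^\omega$.

Pass to a generic extension containing $p^\omega$, and consider the ideal generated by the finite set $a\cup y^0\cup\bigcup_{\delta\in D}b_\delta$. If it contains $y^{t-1}$, then it contains the $\gamma^t_\delta$, and so, by \eqref{Eq:M1}, it contains $y^t$. This principal ideal is therefore infinite, a contradiction.
\end{proof}

\begin{corollary}\label{C:Exact}
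Assume that a Mahlo cardinal is consistent with $\ZFC$. Let $n\geq2$ and $k,l<\omega$.
\begin{itemize}
\item[(i)] $\ZFC+\GCH$ proves that $\CC_{\aleph_k}$ forces the existence of an $(n+1)$-ladder of cardinality $\aleph_n$ if and only if $k\geq n-1$.
\item[(ii)] $\ZFC+\MA(\aleph_l;\CC_{\aleph_k})$ proves that there is an $(n+1)$-ladder of cardinality $\aleph_n$ if and only if $k,l\geq n-1$.
\end{itemize}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{T:Cohen} and Proposition~\ref{P:MA}. For necessity, apply Theorem~\ref{T:Few} with $\theta=\aleph_{n-2}$. Its model settles (ii) for $k\leq n-2$. Let $V_1$ be the intermediate extension by $\LL_\kappa$. It has the same cardinals as the final model, so no model between the two contains an $(n+1)$-ladder of cardinality $\aleph_n$.

If $V$ satisfies $\GCH$, then so does $V_1$, and the final model contains a $\CC_\theta$-generic filter over $V_1$. This settles (i). If instead we first force Martin's Axiom for $\theta$ dense sets by a small poset, then that axiom holds in $V_1$. Indeed, it need only be checked for posets of size at most $\theta$, and $\LL_\kappa$ adds no subsets of $\theta$. This settles (ii) for $l\leq n-2$.
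\end{proof}

\section{Squares with two clubs}\label{S:Square}

Let $\mu<\kappa$ be any regular uncountable cardinal. A \emph{$\square_{\mu,2}$-sequence} $s$ assigns to each limit ordinal $\alpha<\mu^+$ a set $s(\alpha)$ of one or two clubs of $\alpha$, of order type at most $\mu$, such that $C\cap\beta\in s(\beta)$ whenever $\beta<\alpha$ is a limit point of $C\in s(\alpha)$.

Let $G$ be $\LL_\kappa$-generic, with restrictions $G_\delta$. For $\delta\in I\cup\{\kappa\}$, let $\Sq_\delta\in V[G_\delta]$ be Jensen's poset for adding such a sequence. A condition satisfies the above requirements up to and including a limit ordinal below $\delta$, its \emph{height}, and the ordering is end-extension. In the extension by $\Sq_\delta$, let $\TT_\delta$ be the set of clubs of order type less than $\mu$ that occur in the generic sequence, also ordered by end-extension.

We use the following standard facts (see \cite{CFM}). The poset $\Sq_\delta$ adds a $\square_{\mu,2}$-sequence and no $\mu$-sequences of ordinals. The pairs $(s,c)$ in which $c$ occurs in $s$ at its height form a dense $\mu$-closed subset $\RR_\delta$ of $\Sq_\delta*\dot\TT_\delta$. It is separative, has size $\delta$, and adds a club of $\delta$ of order type $\mu$. A separative $\mu$-closed poset of size $\delta=\delta^{<\mu}$ that collapses $\delta$ to $\mu$ is equivalent to $\LL_{\{\delta\}}$ \cite[Section~14]{Cu}. So, for $\delta\in I$, we can write
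\[
 V[G_{\delta+1}]=V[G_\delta][s_\delta][c_\delta],
\]
where $s_\delta$ is the generic sequence and $c_\delta$ the generic club. Put $W_\delta=V[G_\delta][s_\delta]$, a model in which $\delta$ is regular. Let $U$ be an extension of $V[G]$ by $\Sq_\kappa$.

\begin{lemma}\label{L:R}
Condition \textup{(R)} holds in $U$.
\end{lemma}

\begin{proof}
In $V[G]$, let $s\in\Sq_\kappa$, and let $\dot B$ and $\dot C$ name a subset and a club of $\kappa$. By the $\kappa$-cc of $\LL_\kappa$, the following hold for all $\delta\in I$ in some club of $V$. First, $s\in\Sq_\delta$. Second, the relation $s'\Vdash\xi\in\dot B$, restricted to $\Sq_\delta\times\delta$, belongs to $V[G_\delta]$. Third, for each $\xi<\delta$, the conditions in $\Sq_\delta$ that decide $\xi\in\dot B$ and force a specified element of $[\xi,\delta)$ into $\dot C$ form a dense set belonging to $V[G_\delta]$.

Conditions in $\LL_\kappa$ have bounded support, so by genericity $s\subseteq s_\delta$ for one such $\delta$. Then $s_\delta$, followed by $\{c_\delta\}$ at $\delta$, is an extension of $s$ that forces $\delta\in\dot C$ and $\dot B\cap\delta\in W_\delta$.
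\end{proof}

The second club is used only in the following lemma.

\begin{lemma}\label{L:Spare}
Let $D\subseteq I$ be finite. In $V[G]$, let $\Sigma$ be a nonempty poset without minimal elements, and let $t_\delta\colon\Sigma\to\TT_\delta$, for $\delta\in D$, be order-preserving. Suppose that $\{x\mid\sup t_\delta(x)>\alpha\}$ is dense for all $\delta\in D$ and $\alpha<\delta$. Then $\Sigma$ has a strictly decreasing sequence $(x_j\mid j<\omega)$ whose image under each $t_\delta$ has a lower bound.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ consists of ordinals. Regard $V[G]$ as an extension of $V$ by a finite iteration whose factors are L\'evy collapses and the posets $\RR_\delta$, for $\delta\in D$. The iteration is $\mu$-closed, so the elements of $\TT_\delta$ belong to $V$. Let $r_0$ force the hypotheses. Take a countable elementary submodel $M$ containing all these objects, and a decreasing sequence $(r_l\mid l<\omega)$ of conditions in $M$ that meets every dense open set of $M$. Put $\beta_\delta=\sup(M\cap\delta)$.

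By density we can choose $x_j,t^j_\delta\in M$ such that each of the statements $x_{j+1}<x_j$ and $t_\delta(x_j)=t^j_\delta$ is forced by some $r_l$, and such that $d_\delta=\bigcup_jt^j_\delta$ is cofinal in $\beta_\delta$ for every $\delta\in D$.

Define a lower bound of the $r_l$ one coordinate at a time, taking unions at the collapse coordinates. At the coordinate $\RR_\delta$, the part already defined forces that the conditions $(s^l,c^l)$ occurring there decrease, that their heights are cofinal in $\beta_\delta$, and that each $t^j_\delta$ occurs in some $s^l$. Put $c=\bigcup_lc^l$, and extend $\bigcup_ls^l$ by the value $\{c,d_\delta\}$ at $\beta_\delta$. Together with $c$, this is a condition in $\RR_\delta$. The resulting extension of $r_0$ forces $d_\delta\in\TT_\delta$ for all $\delta\in D$, and hence forces the conclusion.
\end{proof}

\begin{theorem}\label{T:Square}
In $U$, the principle $\square_{\mu,2}$ holds and no lower finite lattice of cardinality $\mu^+$ has finite breadth. In particular, relative to a Mahlo cardinal, $\square_{\omega_1,2}$ does not imply the existence of a $3$-ladder of cardinality $\aleph_2$.
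\end{theorem}

\begin{proof}
Let $L$ be a counterexample with universe $\kappa=\mu^+$, and apply Proposition~\ref{P:Config}. Every $L\res\zeta$ with $\zeta<\kappa$ belongs to $V[G]$, where we now work.

Let $\delta\in D$. The model $V[G]$ is an extension of $W_\delta$ by $\QQ_\delta=\TT_\delta\times\LL_{(\delta,\kappa)}$. Let $\dot F_\delta\in W_\delta$ name the set of $(y,\gamma)\in[T]^{<\omega}\times\delta$ with $\gamma\in\gen{a\cup y}$. By (C1) and (C2), some $q^0_\delta\in\QQ_\delta$ forces that each $\gamma\in S_\delta$ occurs in a pair of $\dot F_\delta$, and that each countable subset of $\dot F_\delta$ is realized in $L\res\delta$. (All countable sets of ordinals belong to $V$.) For $q\leq q^0_\delta$, the regularity of $\delta$ in $W_\delta$ gives a finite $y_\delta(q)\subseteq T$ such that
\[
 Y_\delta(q)=\{\gamma\in S_\delta\mid\text{some $q'\leq q$ forces }(y_\delta(q),\gamma)\in\dot F_\delta\}
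\]
is unbounded. This set belongs to $W_\delta$.

A \emph{run} starts with the $q^0_\delta$. At step $t$, with $e=t\bmod2$, it chooses previously unused ordinals $\gamma^t_\delta\in Y_\delta(q^t_\delta)$, for $\delta\in D_e$, such that
\[
 y_\varepsilon(q^t_\varepsilon)\subseteq\gen{a\cup\{\gamma^t_\delta\mid\delta\in D_e\}}\quad\text{for all }\varepsilon\in D_{1-e}.
\]
For $\delta\in D_e$ it then chooses $q^{t+1}_\delta\leq q^t_\delta$ forcing $(y_\delta(q^t_\delta),\gamma^t_\delta)\in\dot F_\delta$. The other conditions do not change. By (C3), every finite run can be continued, and we are free to lengthen the $\TT_\delta$-coordinate whenever $\delta$ has its turn.

Apply Lemma~\ref{L:Spare} to the tree of finite runs. As the collapse coordinates are $\mu$-closed, we obtain an infinite run in which each sequence $(q^t_\delta\mid t<\omega)$ has a lower bound. By the choice of $q^0_\delta$, the set of pairs chosen for $\delta$ is realized by a finite set $b_\delta$. By induction on $t$, all the $\gamma^t_\delta$ belong to the ideal generated by the finite set
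\[
 a\cup\bigcup_{\delta\in D}b_\delta\cup\bigcup_{\delta\in D_0}y_\delta(q^0_\delta).
\]
This contradicts lower finiteness.
\end{proof}

We do not know whether the arithmetical hypothesis of Theorem~\ref{T:Cohen} can be removed for $n\geq3$. The first open case is $n=3$ with $2^{\aleph_0}\leq\aleph_2<2^{\aleph_1}$. Nor do we know whether the existence of a lower finite lattice of finite breadth and cardinality $\aleph_2$ implies the existence of a $3$-ladder of that cardinality.

\end{document}
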